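\documentclass[leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\m}{\mathfrak m}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\makeatletter
\newcommand{\xlabel}{\stepcounter{equation}
  \gdef\@currentlabel{\p@equation\theequation}{\rm(\@currentlabel)}}
\makeatother
\newenvironment{xlist}
  {\begin{list}{\xlabel}
    {\setlength{\rightmargin}{20pt}
     \setlength{\leftmargin}{37pt}
     \setlength{\labelsep}{20pt}
     \setlength{\labelwidth}{20pt}}}
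  {\end{list}}

\begin{document}

\title{Generating groups of formal power series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a finite field and $G$ an open subgroup of the automorphism
group of $k[[x_1,\dots,x_d]]$, for instance the Nottingham group.
We show that Bergman's theorem on infinite symmetric groups holds
for $G$: word length is bounded with respect to every generating set
of the abstract group $G$, and $G$ is not the union of a countable
chain of proper subgroups.
Moreover, every subgroup of countable index is open.
The proof uses a chain of centralizers where the usual argument uses
elements with disjoint supports.

In the other direction, we construct a profinite group, and a product of
finite perfect groups, which have no infinite linear image and yet are
unions of countable chains of proper subgroups.
\end{abstract}

\section{Introduction, notation, and a lemma on
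centralizers.}\label{S.intro}

Building on Macpherson and Neumann~\cite{MN}, Bergman~\cite{B} showed
that an infinite symmetric group $G$ satisfies the following two
conditions.

\begin{xlist}\item\label{x.cof}
$G$ is not the union of a chain $G_0\leq G_1\leq\ldots$ of proper
subgroups.
\end{xlist}
\begin{xlist}\item\label{x.bdd}
Word length on $G$ is bounded with respect to every generating set.
\end{xlist}

A group satisfying both is called {\em strongly bounded}~\cite{C}.
Bergman asked when these conditions pass to direct products, and
Cornulier~\cite{C} asked, in particular, which products of finite
perfect groups are strongly bounded.
This is part of the problem of deciding which compact groups are
strongly bounded as abstract groups.

The work on that problem has two common features.
First, the positive results rest on direct decompositions.
They concern powers of finite perfect groups~\cite{KT},
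\cite{C}, \cite{Kh}, products of finite simple groups~\cite{SST}, and
profinite branch groups~\cite{LW}.
In each case one diagonalizes over infinitely many commuting factors,
as one does over disjoint moieties in a symmetric group.
Second, in the classes of groups studied in those papers, every failure
of~(\ref{x.cof}) is accounted for by a homomorphism onto an infinite
linear group.

We shall show that neither feature persists in general.
Our main result (Theorem~\ref{T.main}) is that
$\Aut_k\,k[[x_1,\dots,x_d]]$ is strongly bounded for every finite field
$k$, and so are its open subgroups.
These include the Nottingham group, which is hereditarily just
infinite~\cite{Kl}, \cite{H}, so that none of its open subgroups has a
nontrivial decomposition as a direct product of closed subgroups.
I know of no earlier example of a hereditarily just infinite profinite
group satisfying~(\ref{x.cof}) or~(\ref{x.bdd}).
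In \S\ref{S.nonlin} we give a group for which~(\ref{x.cof}) fails
although all its linear images are finite.
These results do not classify the strongly bounded compact groups, or
products; that problem remains open.

The present section contains the diagonal argument.
The following notion lets us treat chains, generating sets and
subgroups of countable index together.

\begin{definition}\label{D.scale}
A {\em scale} on a group $G$ is a family $\B$ of subsets of $G$, closed
under taking subsets, finite unions, inverses and products, such that
$G$ is covered by countably many translates $Ba$ $(B\in\B,\ a\in G)$.
\end{definition}

If $x,y\in Ba$, then $xy^{-1}\in BB^{-1}$.
It follows that the members of $\B$ contained in a subgroup $H$ form a
scale on $H$.
A conjugate of a scale is a scale, and a scale on a subgroup of finite
index in $G$ is also a scale on $G$.
We write $C(\Gamma)$ for the centralizer of $\Gamma$.

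The binary tree in the next proof is modeled on the one used for
generic automorphisms by Hodges, Hodkinson, Lascar and
Shelah~\cite{HHLS} and by Kechris and Rosendal~\cite{KR}.
Here no genericity is assumed.

\begin{lemma}\label{L.tree}
Let $G$ be a completely metrizable topological group, $E$ an uncountable
locally finite subgroup, and $\B$ a scale on $G$.
Then there exist a finite subgroup $\Gamma\leq E$, an element
$\sigma\in E-\Gamma$, a neighborhood $V$ of $1$, and $a\in G$, such that
\[
\{f\sigma f^{-1}: f\in V\cap C(\Gamma)\}\ \in\ a^{-1}\B\,a .
\]
\end{lemma}
\begin{proof}
Suppose not.
Fix a complete metric $d$, and write $G=\bigcup_m B_ma_m$ with
$B_0\subseteq B_1\subseteq\ldots$ in $\B$.
To each finite binary string $s$ we shall attach an element $q_s\in G$
and a finite subgroup $\Gamma_s\leq E$, both trivial when $s$ is empty.

Suppose this done for a string $s$ of length $n$.
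Uncountably many elements of $q_sEq_s^{-1}$ lie in a single translate
$B_ma_m$.
Taking the quotient of two of them, we get $\sigma_s\in E-\Gamma_s$
such that $\tau_s=q_s\sigma_sq_s^{-1}$ belongs to a member of $\B$.
Put $C_n=B_nB_n^{-1}$.
Since $C_n\tau_sC_n\in\B$, our supposition gives $f_s\in C(\Gamma_s)$
with $d(q_sf_s,q_s)<2^{-n}$ and

\begin{xlist}\item\label{x.bad}
$q_sf_s\,\sigma_s\,f_s^{-1}q_s^{-1}\ \notin\ C_n\tau_sC_n.$
\end{xlist}
Let $q_{s0}=q_s$, $q_{s1}=q_sf_s$, and
$\Gamma_{s0}=\Gamma_{s1}=\langle\Gamma_s,\sigma_s\rangle$.

Along each infinite string $\alpha$ the $q_s$ converge to an element
$q_\alpha$.
All the $f_{s'}$ with $s'$ properly extending $s$ commute with
$\sigma_s$.
Hence $q_\alpha\sigma_sq_\alpha^{-1}$ equals $\tau_s$ if $\alpha$
extends $s0$, and equals the element in~(\ref{x.bad}) if $\alpha$
extends $s1$.

For some $m$, uncountably many $\alpha$ have $q_\alpha\in B_ma_m$.
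Among them are an $\alpha$ extending $s1$ and a $\beta$ extending $s0$,
where $s$ has length $n\geq m$.
Then $w=q_\alpha q_\beta^{-1}\in C_n$, and $w\tau_sw^{-1}$ is the element
in~(\ref{x.bad}), a contradiction.
\end{proof}

\section{Some lemmas on substitution.}\label{S.subst}

Fix a prime $p$ and a commutative ring $R$ containing $\F_p$.
Let $\N(R)$ be the group of series $t+a_2t^2+\ldots\in R[[t]]$ under the
operation $fg=f(g(t))$.
When $R$ is a finite field this is the Nottingham group.
The normal subgroups
\[
N_n=\{f: f\equiv t \bmod t^{n+1}\}\qquad(n\geq1)
\]
define a completely metrizable group topology on $\N(R)$.
We write $v(Y)$ for the order in $t$ of a series $Y$, and $Y'$ for its
derivative.
The group acts on series on the right, preserving orders, by the rule
for vector fields,
\[
Y^g=Y(g)/g'.
\]
We write $Y(g-1)$ for $Y^g-Y$.

If $f=t+Y\in N_m$ and $h=t+Z\in N_n$, then Taylor expansion gives
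$fh\equiv t+Y+Z \bmod t^{m+n+1}$, and
$g^{-1}fg\equiv t+Y^g \bmod t^{2m+2}$ for all $g\in\N(R)$.
Hence

\begin{xlist}\item\label{x.comm}
$[N_m,N_n]\subseteq N_{m+n}$;
\end{xlist}
\begin{xlist}\item\label{x.lin}
for $m\leq n\leq 2m$, the map $t+Y\mapsto Y$ is an isomorphism of
$\N(R)$-modules $N_m/N_n\cong t^{m+1}R[[t]]/t^{n+1}R[[t]]$.
\end{xlist}

For a finite subgroup $\Gamma\leq\N(\F_p)$, let
$u=u_\Gamma=\prod_{\gamma\in\Gamma}\gamma(t)$, the product being taken in
$\F_p[[t]]$.
This series is invariant under substitution of elements of $\Gamma$, and
has order $|\Gamma|$.
So $\F_p((t))$ is a Galois extension of $\F_p((u))$, whose automorphisms
are exactly these substitutions.
By separability, $u'\neq0$.
Let $\delta=v(u')$.
Our first lemma shows that $C(\Gamma)$ is large.

\begin{lemma}\label{L.lift}
Let $\varepsilon\in R[[u]]$, and suppose $Y=\varepsilon/u'$ has order at
least $n\geq\delta+2$.
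Then there is a unique $f\in N_{\delta+1}$ with $u(f)=u+\varepsilon$.
It lies in $C(\Gamma)$, and $f\equiv t+Y \bmod t^{2n-\delta}$.
\end{lemma}
\begin{proof}
Write $u(t+Z)=u+u'Z+Z^2Q(t,Z)$ with $Q\in\F_p[[t,Z]]$.
For $f=t+Z$, the equation to be solved is
\[
Z=Y-Z^2Q(t,Z)/u'.
\]
The right-hand side is a contraction of $t^{\delta+2}R[[t]]$ which
preserves $t^nR[[t]]$.
This gives existence, uniqueness and the congruence.
For $\gamma\in\Gamma$, the element $\gamma^{-1}f\gamma\in N_{\delta+1}$
solves the same equation, since $u$ and $\varepsilon$ are invariant.
So it equals $f$.
\end{proof}

The next fact is a special case of Camina's embedding
theorem~\cite{Ca}, but it is quickly obtained from the above.

\begin{lemma}\label{L.E}
$\N(\F_p)$ has an uncountable elementary abelian $p$-subgroup.
\end{lemma}
\begin{proof}
Let $\Gamma$ be a finite elementary abelian subgroup, and $m$ a large
integer prime to $p$.
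The substitution $h(u)=u(1+u^m)^{-1/m}$ adds $1$ to $u^{-m}$, so it has
order $p$.
Lemma~\ref{L.lift} gives a nonidentity $f\in C(\Gamma)$ with
$u(f)=h(u)$, which is close to the identity when $m$ is large.
Since $u(f^p)=u$, the uniqueness assertion shows that $f$ has order $p$.
Repeating this, we get an infinite elementary abelian subgroup.
Its closure is infinite and compact, hence uncountable.
\end{proof}

We now come to the calculation which will replace the commutator
argument of~\cite{MN} and~\cite{B}.

\begin{lemma}\label{L.orders}
Let $\Gamma\leq\N(\F_p)$ be finite, let $\sigma\in\N(\F_p)-\Gamma$ be an
element of order $p$ centralizing $\Gamma$, and let
$T=\{\varepsilon/u':\varepsilon\in\F_p[[u]]\}$, where $u=u_\Gamma$.
Suppose that for each $j\geq j_0$ we are given $g_j\in\N(\F_p)$ with
$v(g_j-t)=j+1$.

Then there exist $c\geq0$ and operators $\rho_1,\dots,\rho_s$, each of
the form
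\[
(\sigma-1)(g_i-1)\quad\mbox{or}\quad(\sigma-1)(g_i-1)(g_j-1),
\]
such that for every sufficiently large $n$ there are
$Z_1,\dots,Z_s\in T$, all of order at least $n-c$, with
$v(Z_1\rho_1+\dots+Z_s\rho_s)=n$.
\end{lemma}
\begin{proof}
We treat odd $p$ here, and $p=2$ in \S\ref{S.two}.
The next two observations hold for all $p$.

Let $z=u_{\langle\Gamma,\sigma\rangle}$ and $e=v(z)$.
Then $p$ divides $e$, and $z$ lies in $\F_p[[u]]$ and is invariant under
$\sigma$.
So for $Y_0\in T$ and $k\geq0$,

\begin{xlist}\item\label{x.z}
$z^kY_0\in T$\quad and\quad $(z^kY_0)(\sigma-1)=z^k\cdot Y_0(\sigma-1)$.
\end{xlist}
Also, if $Y=t^a+\ldots$ and $g_j=t+bt^{j+1}+\ldots\,$, then
$Y(g_j-1)=(a-j-1)\,b\,t^{a+j}+\ldots\,$.
Thus

\begin{xlist}\item\label{x.shift}
$v(Y(g_j-1))=v(Y)+j$ whenever $v(Y)-j-1\not\equiv0 \pmod p$.
\end{xlist}

Since $\sigma\notin\Gamma$, we have $u(\sigma)\neq u$.
As $(u/u')^\sigma=u(\sigma)\,(1/u')^\sigma$, the element $\sigma$ moves
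at least one of $1/u'$ and $u/u'$.
Call that one $Y_0$, and let $a=v(Y_0(\sigma-1))$.

Given a residue class $b$ modulo $e$, choose $i,j\geq j_0$ with
$a+i+j\equiv b \pmod e$ and
\[
a-i-1\not\equiv0,\qquad a+i-j-1\not\equiv0\pmod p.
\]
This is possible: after eliminating $j$, the second condition reads
$2a+2i-b-1\not\equiv0$, so each condition excludes one class of $i$
modulo $p$, and $p\geq3$.
Put $\rho_b=(\sigma-1)(g_i-1)(g_j-1)$.
By~(\ref{x.z}) and~(\ref{x.shift}), the series $(z^kY_0)\rho_b$ has order
$a+i+j+ke$.
These orders include all large $n\equiv b \pmod e$, and they exceed
$v(z^kY_0)$ by a constant.
So the $e$ operators $\rho_b$ will do.
\end{proof}

\section{Scales on groups of power series.}\label{S.main}

We first prove a local statement, which requires no finiteness
assumption on the coefficients.

\begin{theorem}\label{T.local}
Let $R$ be a commutative ring containing $\F_p$.
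Then every scale on $\N(R)$ contains one of the subgroups $N_n$.
\end{theorem}
\begin{proof}
Let $\B$ be a scale.
Apply Lemma~\ref{L.tree}, with $E$ as in Lemma~\ref{L.E}.
Since the $N_n$ are normal, we may replace $\B$ by a conjugate.
We then have $\Gamma$ and $\sigma$ as in Lemma~\ref{L.orders} such that,
for all large $m$,

\begin{xlist}\item\label{x.X}
$X=\{f\sigma f^{-1}:f\in L\}\in\B$,\quad where $L=C(\Gamma)\cap N_m$.
\end{xlist}

Next restrict $\B$ to the compact group $\N(\F_p)$.
By the Baire category theorem, some member $B$ of the restricted scale is
somewhere dense in that group, so $BB^{-1}$ is dense in one of its open
subgroups.
Hence for all large $j$ there is $g_j\in\N(\F_p)$ with $v(g_j-t)=j+1$ and
$\{g_j\}\in\B$.
Let $\rho_1,\dots,\rho_s$ and $c$ be given by Lemma~\ref{L.orders}, and
fix $m>c$ for which~(\ref{x.X}) holds.

We associate words with these operators.
To $\sigma-1$ corresponds $w(f)=\sigma^{-1}f\sigma f^{-1}$.
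If $w$ corresponds to $\rho$, then $g^{-1}w(f)\,g\,w(f)^{-1}$ corresponds
to $\rho\,(g-1)$.
Let $w_i$ correspond to $\rho_i$, and define $\Phi:L^s\to N_m$ by
\[
\Phi(f_1,\dots,f_s)=w_1(f_1)\cdots w_s(f_s).
\]
The values of the first word on $L$ lie in $X^{-1}X$, and each
$\{g_j\}$ is in $\B$.
Therefore $\Phi(L^s)\in\B$, and it suffices to show that $\Phi(L^s)$
contains some $N_n$.
We do this by successive approximation, as in Serre's argument for
commutators in pro-$p$ groups.

Let $n$ be large and $r\in R$.
Choose $Z_1,\dots,Z_s$ as in Lemma~\ref{L.orders}, normalized so that
$\sum Z_i\rho_i=t^n+\ldots\,$.
Since $n$ is large, $2(n-c)-\delta>n$, so Lemma~\ref{L.lift} gives
$h_i\in L\cap N_{n-c-1}$ with $h_i\equiv t+rZ_i \bmod t^{n+1}$.
Applying~(\ref{x.lin}) to $N_{n-c-1}/N_n$, we see that
$h=(h_1,\dots,h_s)$ satisfies

\begin{xlist}\item\label{x.step}
$\Phi(h)\equiv t+rt^n \bmod t^{n+1}.$
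\end{xlist}
By~(\ref{x.comm}) and the inequality $m>c$, the group $N_{n-c-1}/N_n$ is
central in $N_m/N_n$.
Each $w_i(f)$ is a product of conjugates of $f^{\pm1}$ by fixed
elements.
Consequently,

\begin{xlist}\item\label{x.mult}
$\Phi(fh)\equiv\Phi(f)\,\Phi(h) \bmod N_n$\quad for all $f\in L^s$.
\end{xlist}

Suppose that the preceding paragraph applies to all $n>n_0$, and let
$x\in N_{n_0}$.
The identity element $f$ of $L^s$ satisfies
$\Phi(f)\equiv x \bmod N_{n_0}$.
Whenever $\Phi(f)\equiv x \bmod N_{n-1}$ with $n>n_0$,
formulas~(\ref{x.step}) and~(\ref{x.mult}) give
$h\in(L\cap N_{n-c-1})^s$ with $\Phi(fh)\equiv x \bmod N_n$.
These corrections converge, since $L$ is closed.
Their limit $f\in L^s$ has $\Phi(f)=x$.
\end{proof}

Allowing a general coefficient ring lets us pass to several variables.
Let $k$ be a finite field, and $A$ the profinite group of $k$-algebra
automorphisms of $k[[x_1,\dots,x_d]]$, where $d\geq1$.

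\begin{lemma}\label{L.several}
Every scale on $A$ contains an open subgroup.
\end{lemma}
\begin{proof}
Let $A_n$ be the open subgroup of automorphisms that fix each $x_i$
modulo terms of degree $>n$.
For $n\geq1$, the group $A_n/A_{n+1}$ is central in $A_1/A_{n+1}$, and is
isomorphic to the additive group of $d$-tuples of forms of degree $n+1$.

Put $t_{ii}=x_i$, and $t_{ij}=x_i+x_j$ for $j\neq i$.
Let $R_i$ be the power series ring over $k$ in the variables other than
$x_i$.
Then $k[[x_1,\dots,x_d]]=R_i[[t_{ij}]]$, and substitution in $t_{ij}$
gives a copy of $\N(R_i)$ in $A$.
Apply Theorem~\ref{T.local} to these $d^2$ subgroups.
We find $c\geq2$ such that our scale contains each of the closed
subgroups
\[
H_{ij}=\{\alpha\in A:\ \alpha(x_l)=x_l\ (l\neq i),\quad
t_{ij}^{\,c}\mbox{ divides }\alpha(x_i)-x_i\}\ \leq\ A_1.
\]

For fixed $i$, the elements $t_{i1},\dots,t_{id}$ are a basis of the
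linear forms.
So every form of degree at least $dc$ lies in the ideal generated by
their $c$-th powers.
Hence for $n\geq dc$, the subgroups $H_{ij}\cap A_n$ together generate
$A_n/A_{n+1}$.
Let $P$ be the product of the $H_{ij}$, in any fixed order.
By centrality and induction, $A_{dc}\subseteq PA_n$ for all $n$.
As $P$ is compact, $A_{dc}\subseteq P$, and $P$ belongs to the scale.
\end{proof}

We can now prove the result announced in the abstract.

\begin{theorem}\label{T.main}
Let $k$ be a finite field, and $G$ an open subgroup of
$\Aut_k\,k[[x_1,\dots,x_d]]$.
Then:
\\[2pt]
{\rm(i)}~$G$ is not the union of a countable chain of proper subgroups.
\\[2pt]
{\rm(ii)}~If $U$ generates $G$ as a group, respectively as a monoid, then
the elements of $G$ are group words, respectively monoid words, of
bounded length in $U$.
\\[2pt]
{\rm(iii)}~Every subgroup of countable index in $G$ is open.
\\[2pt]
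{\rm(iv)}~If $W=W^{-1}$, and countably many translates of $W$ cover $G$,
then some power $W^n$ is a neighborhood of $1$.
\end{theorem}
\begin{proof}
By Lemma~\ref{L.several}, every scale on $G$ contains an open subgroup.
If the scale also contains all singletons, then it contains $G$, since
open subgroups have finite index.

For~(i), use the scale of subsets of members of the chain.
For~(ii) it is enough to treat monoid generation, replacing $U$ by
$U\cup U^{-1}$ in the group case.
Use the scale of sets $X$ such that
$X\cup X^{-1}\subseteq(U\cup\{1\})^n$ for some $n$.
For~(iii), use the scale of subsets of the given subgroup.
For~(iv), use the scale of subsets of the even powers of $W$.
\end{proof}

Statement~(iv) is the {\em weak Steinhaus property} of~\cite{LW}.
Statement~(iii) says that every action of $G$ on a countable set is
continuous.
By~(i), (ii) and~\cite[\S2]{C}, every isometric action of $G$ on a metric
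space, continuous or not, has bounded orbits.

\section{A failure of~(\ref{x.cof}) that linear groups do not
detect.}\label{S.nonlin}

By a {\em linear image} of a group we mean its image under an arbitrary
homomorphism to some $\GL_n(F)$, where $F$ is a commutative field.
A product of nonabelian finite simple groups fails~(\ref{x.cof}) exactly
when it has infinitely many factors of a fixed Lie type over fields of
unbounded size~\cite{SST}.
An ultraproduct of these factors is then an infinite linear image.
Our example uses a skew field instead.

Let $p$ be odd, and let $H$ be the kernel of
$\SL_2(\Z_p)\to\SL_2(\F_p)$.
Consider the completed group algebras
\[
\Lambda=\F_p[[H]],\qquad\Delta=\F_p[[H\times H]],
\]
and let $\Lambda_1,\Lambda_2$ be the two commuting copies of $\Lambda$ in
$\Delta$.
We need two known facts.

\begin{xlist}\item\label{x.Lazard}
$\Lambda$ and $\Delta$ are left and right Noetherian local domains.
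The graded rings associated with their maximal ideals are polynomial
rings over $\F_p$ in $3$ and $6$ variables respectively
\cite[Theorem~7.24, Corollary~7.25]{DDMS}.
\end{xlist}
\begin{xlist}\item\label{x.AWZ}
The only nonzero prime ideal of $\Lambda$ is its maximal ideal $\m$
\cite[Theorem~C]{AWZ}.
\end{xlist}
An ideal of a Noetherian ring contains a product of primes lying over it.
So every nonzero ideal of $\Lambda$ contains a power of $\m$.

Let $K$ be the closed subgroup of $\GL_3(\Lambda)$ generated by the
elementary matrices $e_{ij}(r)$.
The relations $[e_{ij}(a),e_{jl}(b)]=e_{il}(ab)$ show that $K$ is
topologically finitely generated and has dense commutator subgroup.
In a finitely generated profinite group the commutator subgroup is
closed~\cite{NS}, so $K$ is perfect.
Since $\Lambda$ is local, the commutator subgroup of $\GL_3(\Lambda)$ is
generated by elementary matrices~\cite{HO}.
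Thus the $e_{ij}(r)$ generate $K$ as an abstract group.

Let $K\times K$ act on the additive group $V$ of $3\times3$ arrays over
$\Delta$ by
\[
((a,b)\,y)_{ik}=\sum_{j,l}a_{ij}^{(1)}\,b_{kl}^{(2)}\,y_{jl},
\]
where the superscripts denote images in $\Lambda_1$ and $\Lambda_2$.
Put
\[
G=V\rtimes(K\times K).
\]
This group is perfect, virtually pro-$p$, and topologically finitely
generated.

The next lemma is in the spirit of the work of Kassabov and
Sapir~\cite{KS} on nonlinearity of elementary groups.

\begin{lemma}\label{L.nonlin}
Every linear image of $G$ is finite.
\end{lemma}
\begin{proof}
First consider a homomorphism $\pi:K\to\GL_n(F)$.
By the commutator relations, the set $I$ of $r\in\Lambda$ with
$\pi(e_{ij}(r))=1$ is an ideal, independent of $i$ and $j$.
We claim that $I\neq0$.
This is clear if $\mathrm{char}\,F\neq p$, for then elementary abelian
$p$-subgroups of $\GL_n(F)$ are finite.

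If $\mathrm{char}\,F=p$, the matrices $\theta(r)=\pi(e_{13}(r))-1$ commute
and are nilpotent.
So they generate a nonunital $F$-algebra $J$ with $J^n=0$.
Let $L_i=\{r:\theta(r)\in J^i\}$, so that $L_1=\Lambda$ and $L_n=I$.
The map $\theta$ induces an additive embedding of $L_i/L_{i+1}$ in
$J^i/J^{i+1}$.
For $h\in H$, the matrix $\mathrm{diag}(h,h^{-1},1)$ lies in $K$ and
conjugates $e_{13}(r)$ to $e_{13}(hr)$.
Hence left multiplication by $h$ on $L_i/L_{i+1}$ is the restriction of an
$F$-linear operator on a space of dimension at most $n^2$.

Choose $2n^2$ elements of $H$ that freely generate a free group, and let
$s\in\Lambda$ be the value at these elements of the standard polynomial
of degree $2n^2$.
Then $s\neq0$, while $sL_i\subseteq L_{i+1}$ by the Amitsur--Levitzki
theorem.
So $0\neq s^{n-1}\in I$, proving the claim.

Thus $I$ contains some $I_0=\m^q$ with $q\geq1$.
An element of $K$ congruent to $1$ modulo $I_0$ is a product of matrices
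$e_{ij}(r)$ with $r\in I_0$ and a diagonal matrix with entries in
$1+I_0$.
The commutator of such a diagonal matrix with any $e_{ij}(r)$ lies in
$e_{ij}(I_0)$.
So the center of $\pi(K)$ has finite index.
As $K$ is perfect, $\pi(K)$ is finite by Schur's theorem.

Now let $\pi$ be a representation of $G$.
By the above, $\pi(K\times K)$ is finite, and $\pi$ kills the groups
$e_{ij}(I_0)$ in both factors, for some $I_0=\m^q$.
Taking commutators with $V$, we see that $\pi$ kills all arrays with
entries in $I_0^{(1)}\Delta+I_0^{(2)}\Delta$.
This right ideal is closed, since $\Delta$ is compact and Noetherian.
The quotient of $\Delta$ by it is therefore the finite ring
$\Lambda/I_0\otimes\Lambda/I_0$.
Hence $\pi(V)$ is finite, and so is $\pi(G)$.
\end{proof}

\begin{lemma}\label{L.chain}
$G$ is the union of a countable chain of proper subgroups.
\end{lemma}
\begin{proof}
By~(\ref{x.Lazard}), $\Delta$ has a skew field of fractions $D$, and the
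order function defined by the maximal ideal of $\Delta$ extends to a
valuation $\nu$ on $D$.
Let $D_0$ be the skew subfield generated by $\Lambda_1\cup\Lambda_2$.
We shall show by counting that the left $D_0$-space spanned by $\Delta$
has infinite dimension.

Call $X\subseteq D$ {\em thin} if $\nu$ is bounded below on $X$ and, for
some constant $C$ and all $n\geq1$, the set $X$ meets at most
$\exp(Cn^3)$ cosets of $\{x:\nu(x)\geq n\}$.
Finite sets are thin, and so are $\Lambda_1$ and $\Lambda_2$,
by~(\ref{x.Lazard}).
If $X$ and $Y$ are thin, so are $X\pm Y$ and $XY$.
So is $\{x^{-1}:x\in X,\ \nu(x)\leq c\}$ for each $c$, because
$x^{-1}-y^{-1}=x^{-1}(y-x)y^{-1}$.
It follows that $D_0$, and every finite-dimensional left $D_0$-subspace
of $D$, is a countable union of thin sets.

On the other hand, the $n$-th power of the maximal ideal of $\Delta$ has
index at least $\exp(cn^6)$, for some $c>0$.
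So thin subsets of $\Delta$ have Haar measure zero, and $\Delta$ is not a
countable union of them.

The span of $\Delta$ therefore has an infinite basis contained in
$\Delta$.
Write this basis as the union of a strictly increasing sequence of
subsets.
Let $V_n\leq V$ consist of the arrays whose entries lie in the span of
the $n$-th subset.
The $V_n$ are proper $K\times K$-invariant subgroups with union $V$, and
the groups $V_n\rtimes(K\times K)$ form the required chain.
\end{proof}

\begin{theorem}\label{T.nonlin}
There exist a finitely generated profinite group, and a direct product of
a sequence of finite perfect groups, each of which
fails~{\rm(\ref{x.cof})} and has no infinite linear image.
\end{theorem}
\begin{proof}
The first group is $G$.
For the second, take a descending basis $(M_n)$ of open normal subgroups
of $G$, and let $P=\prod_nG/M_n$.
Taking limits along a nonprincipal ultrafilter maps $P$ onto $G$.
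So $P$ fails~(\ref{x.cof}).

Given a linear representation of $P$, pull it back to $G^\omega$.
By Lemma~\ref{L.nonlin}, it kills a subgroup of finite index in the
diagonal copy of $G$.
Such subgroups are open~\cite{NS}, so it kills an open normal pro-$p$
subgroup $M$ of that copy.
Let $m_1,\dots,m_r$ generate $M$ topologically.
The commutator subgroup $M'$ is closed, and each of its elements has the
form $[m_1,y_1]\cdots[m_r,y_r]$ with $y_i\in M$
\cite[proof of Proposition~1.19]{DDMS}.
Hence our representation kills $(M')^\omega$.

Moreover, $M'$ is open.
Otherwise $M$ would map onto $\Z_p$, and an induced representation would
contradict Lemma~\ref{L.nonlin}.
Our linear image is thus a quotient of a power of the finite perfect
group $G/M'$, so it is strongly bounded~\cite{C}.
Being linear of finite exponent, it is virtually
nilpotent~\cite[Chapter~9]{W}.
But no infinite virtually solvable group satisfies~(\ref{x.bdd})
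(\cite{Kh}; a proof is given in~\cite[\S2]{LW}).
So the image is finite.
\end{proof}

\section{Questions, examples and remarks.}\label{S.questions}

As for symmetric groups, no single bound in Theorem~\ref{T.main}(ii)
serves for all generating sets.
Indeed, the Nottingham group has a finite topological generating set $S$.
Each set $S\cup N_n$ generates it abstractly, and the corresponding
diameters are unbounded, because the orders of the quotients by the $N_n$
are.

Positive characteristic cannot be dropped from Theorem~\ref{T.local}.

\begin{lemma}\label{L.zero}
$\N(\C)$ is the union of a chain of subgroups $G_1\leq G_2\leq\ldots\,$,
none of which contains any $N_n$.
\end{lemma}
\begin{proof}
Let $\partial:\C\to W$ be the universal derivation over $\Q$.
Apply it to series coefficientwise, and put
$c(f)=\partial f/f'\in W[[t]]$.
The chain rule gives $c(fg)=c(f)^g+c(g)$.

Let $S$ be the ring of operators $\sum_{k\geq0}t^kP_k(t\,d/dt)$, where
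the $P_k$ are complex polynomials.
It is a skew power series ring over a polynomial ring, hence a Noetherian
domain, with a skew field of fractions $D$.
It acts on $W[[t]]$, and contains each of the operators $Y\mapsto Y^g$.

Let $f_i=t+\sum_{k>i}a_{ik}t^k\in N_i$ for $i\geq1$, where the $a_{ik}$
are algebraically independent.
The $\partial a_{ik}$ are linearly independent over $\C$, and a nonzero
element of $S$ kills only finitely many powers of $t$.
So the $c(f_i)$ are independent over $S$, and hence over $D$ in
$D\otimes_SW[[t]]$.
Write that space as the union of a chain of subspaces $V_j$ such that
$c(f_i)\notin V_j$ for $i\geq j$, and let $G_j=\{g:c(g)\in V_j\}$.
\end{proof}

Skew fields produce the chains in both Lemma~\ref{L.chain} and
Lemma~\ref{L.zero}.
In particular, the group of \S\ref{S.nonlin} has an infinite image in
$\GL_{10}(D)$, through its affine action on $D^9$.
So Theorem~\ref{T.nonlin} leaves open the following possibility.

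\begin{question}\label{Q.skew}
Suppose that every homomorphism from a profinite group $G$ to a general
linear group over a skew field has finite image.
Must $G$ be strongly bounded?
\end{question}

Our use of Lemma~\ref{L.tree} depended on finite subgroups with large
centralizers, which suggests asking

\begin{question}\label{Q.tf}
Is there an infinite torsion-free pro-$p$ group which is strongly
bounded?
\end{question}

Finally, the exponent $n$ in Theorem~\ref{T.main}(iv) depends on $W$.
So that result does not decide whether every homomorphism from the
Nottingham group to a separable topological group is continuous.

\section{Appendix: Lemma~\ref{L.orders} in characteristic
two.}\label{S.two}

Let $p=2$, and keep the notation of the proof of Lemma~\ref{L.orders}.
Formula~(\ref{x.shift}) now yields only even orders.
To obtain odd ones we keep track of $o(Y)$, the least odd exponent
occurring in $Y$, taken to be $\infty$ if there is none.

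In $\F_2((t))$ every derivative is a square, and second derivatives
vanish.
So $(Y^g)'=Y'(g)$, the right side denoting substitution.
If $Y'=y^2$, we therefore have

\begin{xlist}\item\label{x.odd}
$o(Y)=2v(y)+1$\quad and\quad $(Y^g-Y)'=(y(g(t))-y)^2$.
\end{xlist}
By Taylor expansion,

\begin{xlist}\item\label{x.taylor}
$y(g_j(t))-y\ \equiv\ y'\cdot(g_j(t)-t) \bmod t^{v(y)+2j}$.
\end{xlist}
In particular, the left side has order at least $v(y)+j$.
Hence $o(Y^{g_j}-Y)\geq v(Y)+2j$.

Let $\chi$ be $u$ or $uz$, and put $y_1=\chi(\sigma)-\chi$.
The two possible values of $y_1$ are nonzero and have ratio $z$.
Since $z'\neq0$, we can choose $\chi$ so that $y_1'\neq0$.
Let $Y_0=u\chi^2/u'\in T$ and $Y_1=Y_0^\sigma-Y_0$.
Then $Y_0'=\chi^2$, so $Y_1'=y_1^2$.
In particular $Y_1\neq0$; let $a=v(Y_1)$.
Write $\rho^{(j)}=(\sigma-1)(g_j-1)$.

\vspace{4pt}
{\em Odd exponents.}
Suppose $j\geq j_0$ and $j>v(y_1')-v(y_1)+1$.
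The series $z^{4k}Y_1$ has derivative $y^2$, where $y=z^{2k}y_1$ and
$y'=z^{2k}y_1'$.
For this $y$, the right side of~(\ref{x.taylor}) has order less than
$v(y)+2j$.
So by~(\ref{x.z}) and~(\ref{x.odd}),
\[
o\bigl((z^{4k}Y_0)\rho^{(j)}\bigr)=4ke+2v(y_1')+2j+3.
\]
Let $j$ run over $2e$ consecutive admissible values.
We get finitely many operators $\rho$ and a constant $c_1\geq0$ such that

\begin{xlist}\item\label{x.oddstep}
every large odd $n$ equals $o(Z\rho)$ for one of these $\rho$ and some
$Z\in T$ with $v(Z)\geq n-c_1$.
\end{xlist}

{\em Even exponents.}
For each even class $b$ modulo $e$, choose $j\geq j_0$ with $j>c_1$ and
$a+j\equiv b \pmod e$.
Then $a-j-1$ is odd.
By~(\ref{x.shift}), the series $(z^kY_0)\rho^{(j)}$ has order $a+ke+j$,
and its least odd exponent is at least $a+ke+2j$.
So there are finitely many further operators $\rho$ and a constant
$c_2\geq0$ such that

\begin{xlist}\item\label{x.evenstep}
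every large even $n$ equals $v(Z\rho)$ for one of these $\rho$ and some
$Z\in T$ with $v(Z)\geq n-c_2$ and $o(Z\rho)>n+c_1$.
\end{xlist}

This gives the conclusion of the lemma for even $n$.
For large odd $n$, start with the series $Z\rho$ of~(\ref{x.oddstep}).
Its order is at least $n-c_1$, and its terms below $t^n$ have even
exponents.
Cancel those terms, from the lowest upward, by adding series given
by~(\ref{x.evenstep}).
The added series have no odd exponents $\leq n$, so the result has order
exactly $n$.
As $T$ is closed under addition, the lemma holds with $c=c_1+c_2$.\qed

\end{document}
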